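# Homology planes with infinite fundamental group and no orbicurve quotient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aguilar constructed homology planes of log general type with infinite fundamental group. He asked whether such a group must surject onto an infinite orbicurve group. We show that it need not. We give infinitely many homology planes, arising from an arrangement of seven lines, whose fundamental groups are infinite and admit no nontrivial homomorphism to an orbicurve group. They can be chosen to have no nontrivial linear representation of dimension below any given bound. We also give homology planes whose fundamental groups surject onto cocompact lattices in PU(2,1), and we determine one of these groups exactly.

## 1. Introduction

A *homology plane* is a smooth complex algebraic surface $X$ with $H_i(X;\mathbb Z)=0$ for all $i>0$. Such a surface is affine [Fu, 2.5]. An *orbicurve group* is the orbifold fundamental group of a smooth connected complex algebraic curve with finitely many cone points.

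### Previous results

Aguilar [Ag1] proved that there are homology planes of log general type with infinite fundamental group. He obtained infinitely many, and all their groups surject onto infinite orbicurve groups [Ag2]. He asked:

> **Question** ([Ag1, Question 1], [Ag2, Question 7]). If a homology plane has infinite fundamental group, does this group surject onto an infinite orbicurve group?

The answer is yes in logarithmic Kodaira dimension at most one. The line arrangements that produce homology planes form a list $L(1,n+1),L(2),\dots,L(7)$, and the answer is also yes for $L(1,n+1)$, $L(2)$ and $L(3)$; see [Ag1].

Pełka [Pe] classified the homology planes of log general type that satisfy Palka's Negativity Conjecture, $\kappa(K+\frac12D)=-\infty$ on a log smooth completion. The survey [Ag2] records the question as open even for these surfaces.

### New results

We answer the question negatively, using the next arrangement on the list. This is the non-Fano arrangement $L(4)$ of seven lines.

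**Theorem A.** *Let $a,b,n,r\ge15$ and $p\ge30$ be integers with*
$$p\,(na+nb-ab)-2r\,(ab+nb-na)=\pm1,\tag{1}$$
*for example $(a,b,n,p,r)=(15,17,16,67,30)$. There is a homology plane $X$ of log general type, arising from $L(4)$ and satisfying the Negativity Conjecture, such that $G=\pi_1(X)$ has the following properties.*

* *(a) Every homomorphism from $G$ to an orbicurve group is trivial.*
* *(b) $G$ is infinite. It surjects onto a word-hyperbolic group $\Gamma$ with $H^4(\Gamma;\mathbb Q)\cong\mathbb Q$, which acts properly and cocompactly on a contractible complex surface.*
* *(c) The centre of $G$ contains $\mathbb Z^2$.*
* *(d) If $a$ and $r$ are distinct primes, every linear representation of $G$ of dimension less than $\min(a,r)$, over any field, is trivial. In particular, $G$ has no proper subgroup of index less than $\min(a,r)$.*

*The parameters can be chosen so that $a$ and $r$ are arbitrarily large distinct primes. Infinitely many non-isomorphic groups $G$ occur.*

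The second theorem gives, to our knowledge, the first homology planes whose groups are shown to surject onto lattices in $\mathrm{PU}(2,1)$.

**Theorem B.** *There are homology planes $X_5$ and $X_7$ of log general type with the following properties.*

* *(a) $\pi_1(X_7)$ surjects onto a cocompact non-arithmetic lattice in $\mathrm{PU}(2,1)$.*
* *(b) $\pi_1(X_5)\cong\widetilde\Lambda\times\pi_1(\Sigma(2,3,11))$. Here $\widetilde\Lambda$ is the universal central extension of a perfect cocompact arithmetic lattice $\Lambda\subset\mathrm{PU}(2,1)$, and $\Sigma(2,3,11)$ is the Brieskorn homology sphere.*

The surfaces come from the construction of tom Dieck and Petrie [tDP]. What is new is the information about their fundamental groups. We do not decide whether the groups in Theorem A have finite-index subgroups with infinite orbicurve quotients.

The group $\Gamma$ is a quotient, by powers of twists, of a finite-index subgroup of the mapping class group of the five-punctured sphere. Dahmani, Hagen and Sisto [DHS] proved that the quotient of this mapping class group by a suitable common power of all Dehn twists is hyperbolic. Here acyclicity forces coprime exponents. We therefore change the cone angles of a ball quotient, and extend Allcock's curvature theorem for branched covers to angles that are not multiples of $2\pi$.

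## 2. Homology planes from plane quintics

Let $C\subset\mathbb P^2$ be a reduced quintic with rational components. Assume that its singularities are ordinary cusps, tacnodes, or transversal intersections of two distinct components. Let $\pi:S\to\mathbb P^2$ be its minimal log resolution and $D$ the reduced total transform of $C$. Put $Y=\mathbb P^2\setminus C=S\setminus D$.

Let $q\in D'\cap D''$ be a node of $D$, and let $\alpha,\beta$ be coprime positive integers. To *cut $D$ at $q$ with weights $(\alpha,\beta)$*, blow up $q$ and successive nodes above it, until a curve $A$ appears that has multiplicities $\alpha,\beta$ in the pullbacks of $D',D''$. Then omit $A$ from the reduced total transform of $D$.

Cutting at several nodes gives a birational morphism $\varphi:\bar S\to S$, a divisor $\bar D$, and omitted curves $A_j$. The surface $X=\bar S\setminus\bar D$ is the union of $Y$ and one copy of $\mathbb C^*$ for each $j$.

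If $m',m''$ are the commuting local meridians of $D',D''$ at $q$, then $(m')^\alpha(m'')^\beta$ is a meridian of $A$. Hence $\pi_1(X)$ is the quotient of $\pi_1(Y)$ by the normal closure of these elements, one for each cut.

**Lemma 1.** *Assume that $\chi(Y)=1$, that deleting the cut edges turns the dual graph of $D$ into a tree, that $\alpha+\beta\ge3$ for each cut, and that $H_1(X;\mathbb Z)=0$. Then $X$ is a homology plane of log general type, and $\kappa(K_{\bar S}+\frac12\bar D)=-\infty$.*

*Proof.* Both $\bar S$ and $\bar D$ are connected and simply connected. By duality, $H_i(X)\cong H^{4-i}(\bar S,\bar D)$. So $H_3(X)=H_4(X)=0$, and $H_2(X)$ embeds in the free abelian group $H^2(\bar S)$. Since $\chi(X)=\chi(Y)=1$ and $H_1(X)=0$, we get $H_2(X)=0$.

Write
$$K_S+D=\pi^*(K_{\mathbb P^2}+\tfrac23C)+\sum a_iD_i .$$
The log discrepancies $a_i$ are $\frac13$ on the components of $C$, are $\frac23,1,1$ over a cusp, and are $\frac23,\frac13$ over a tacnode. Since $K_{\mathbb P^2}+\frac23C$ is ample, $K_S+\frac23D$ is big. Moreover $\varphi^*D\ge3\sum A_j$, so
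$$K_{\bar S}+\bar D=\varphi^*(K_S+D)-\sum A_j\ \ge\ \varphi^*(K_S+\tfrac23D)$$
is big.

Finally, $K_{\bar S}+\frac12\bar D$ pushes forward to a class of degree $-\frac12$ on $\mathbb P^2$. So no positive multiple of it is effective. ∎

## 3. The surfaces of Theorem A

Identify $\mathbb P^2$ with the space of unordered pairs $\{t_1,t_2\}$ of points of $\mathbb P^1$. Let $Q$ be the conic $t_1=t_2$. For $t\in\{0,1,\infty\}$, let $L_t$ be the line of pairs containing $t$; it is tangent to $Q$. Take
$$C=Q+L_0+L_1+L_\infty .$$
Then $Y$ is the space of unordered pairs of distinct points of $\mathbb C\setminus\{0,1\}$, and $\chi(Y)=(-1)(-2)/2=1$.

Over the tangency $Q\cap L_t$ lie a $(-2)$-curve $F_t$ and a $(-1)$-curve $E_t$. The curve $E_t$ meets $F_t$, $Q$ and $L_t$. The only other nodes of $D$ are the three points $L_s\cap L_t$.

### The group of $Y$

Take $\{t_1,t_2\}=\{\frac13,\frac23\}$ as base point. Let $x$ be the loop in which $t_1$ circles $0$, let $z$ be the loop in which $t_2$ circles $1$, and let $y$ be the half twist exchanging $t_1$ and $t_2$. All three are anticlockwise. As braids on the four points $0,t_1,t_2,1$, they are $x=\sigma_1^2$, $y=\sigma_2$, $z=\sigma_3^2$.

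The group $\Pi=\pi_1(Y)$ is the Artin group of type $\widetilde C_2$ (see [Al2]):
$$\Pi=\langle x,y,z\mid xz=zx,\ (xy)^2=(yx)^2,\ (yz)^2=(zy)^2\rangle .$$
Put
$$e=(xy)^2,\qquad f=(yz)^2,\qquad u=yxyz .$$
Then $e$ commutes with $x$ and $y$, and $f$ commutes with $y$ and $z$. Also $x$ commutes with $yxy$, and $z$ commutes with $yzy$.

We need the pairs of local meridians at three nodes, each up to simultaneous conjugation.

* At $Q\cap E_0$, both points are close to $0$ and much closer to each other. The meridian of $E_0$ rotates both points once about $0$. The pair is $(y,e)$.
* At $L_0\cap L_\infty$, the point $t_1$ is near $0$ and $t_2$ is near $\infty$. The loop in which $t_2$ goes anticlockwise around $0,t_1,1$ is $(yxy)z$. The pair is $(x,u^{-1})$. The other order, $z(yxy)$, gives a pair conjugate to this one by $z$.
* At $L_1\cap L_\infty$, the pair is likewise $(z,(xyzy)^{-1})=(z,\,y^{-1}u^{-1}y)$.

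### The surface $X$

Put $M=na+nb-ab$ and $M'=ab+nb-na$, so that (1) reads $pM-2rM'=\pm1$. A prime dividing two of $a,b,n$ would divide both $M$ and $M'$. Thus **$a,b,n$ are pairwise coprime, and $\gcd(p,r)=1$.**

Define $X$ by cutting at the three nodes above, with weights $(p,r)$, $(a,n)$ and $(b,n)$ respectively. Then $G=\pi_1(X)$ is the quotient of $\Pi$ by the relations
$$y^pe^r=1,\qquad x^a=u^n,\qquad z^b=y^{-1}u^ny.\tag{2}$$
The abelianized relations have determinant
$$\det\begin{pmatrix}2r&p+2r&0\\ a-n&-2n&-n\\ -n&-2n&b-n\end{pmatrix}=(p+2r)M-4rnb=pM-2rM'=\pm1 .$$
So $G$ is perfect.

After the three edges are deleted, the dual graph is the chain
$$E_0 - L_0 - L_1 - E_1 - Q - E_\infty - L_\infty$$
with the three leaves $F_t$ attached. By Lemma 1, $X$ is a homology plane of log general type satisfying the Negativity Conjecture.

To see that $X$ arises from $L(4)$, choose coordinates in which $Q$ is $\xi_0\xi_1+\xi_1\xi_2+\xi_2\xi_0=0$ and the tangency points are the coordinate points. The tangent lines are then $\xi_i+\xi_j=0$. The standard quadratic transformation induces a birational morphism $\bar S\to\mathbb P^2$ that maps $\bar D$ onto
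$$\xi_0\xi_1\xi_2(\xi_0+\xi_1)(\xi_1+\xi_2)(\xi_2+\xi_0)(\xi_0+\xi_1+\xi_2)=0 .$$
This is the non-Fano arrangement $L(4)$.

## 4. Quotients that $G$ does not have

**Lemma 2.** *Each of $x$, $z$ and $e$ normally generates $G$.*

*Proof.* Since $G$ is perfect, it suffices to show that each of the three quotients is abelian.

*Set $x=1$.* Then (2) gives $z^b=(yzy)^n=1$. The element $f=z\cdot yzy$ is now central, and so is $f^n=z^n$. Since $\gcd(b,n)=1$, the element $z$ is central. The quotient is generated by $y$ and $z$, so it is abelian.

*Set $z=1$.* Then $x^a=(yxy)^n=1$. The element $e=x\cdot yxy$ is central, and so is $e^n=x^n$. Since $\gcd(a,n)=1$, the quotient is again abelian.

*Set $e=1$.* Then $s=xy$ satisfies $s^2=1$, and $u=x^{-1}z$. The quotient is generated by $s,z,u$. The element $z$ commutes with $x$, with $u$, and with $yzy=x^{-1}\,sus$. So it commutes with $sus$. Conjugating by $s$, we see that the subgroups
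$$N_1=\langle z,szs\rangle,\qquad N_2=\langle u,sus\rangle$$
commute elementwise. Both are normalized by $s$, so both are normal.

By the previous case, $N_1$ is the whole quotient. Modulo $N_2$ we have $x=z$ and $x^a=z^b=1$, so $x=1$. By the first case, $N_2$ is also the whole quotient. Hence the quotient is abelian. ∎

**Proof of Theorem A(a).** By uniformization, an orbicurve group $H$ is solvable, is the icosahedral group of order $60$, or embeds in $\mathrm{PSL}_2(\mathbb R)$. In the first case, every homomorphism $G\to H$ is trivial because $G$ is perfect. In the other two cases, every nontrivial element of $H$ has an abelian centralizer.

Suppose that $\psi:G\to H$ is nontrivial. By Lemma 2, $\psi(e)\ne1$ and $\psi(x)\ne1$. Since $\psi(x)$ and $\psi(y)$ centralize $\psi(e)$, they commute. So $\psi(x),\psi(y),\psi(z)$ all centralize $\psi(x)$. Then $\psi(G)$ is abelian, hence trivial, a contradiction. ∎

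**Lemma 3.** *The elements $\zeta=x^a$ and $\eta=y^p$ are central in $G$. In particular, $\zeta=u^n=z^b$ and $\eta=e^{-r}$.*

*Proof.* As a power of $x$, the element $\zeta$ commutes with $x$, $z$ and $yxy$. By (2), $\zeta=yz^by^{-1}$, so it also commutes with $yxy^{-1}$ and $yzy^{-1}$. Hence it commutes with $y^2=(yxy^{-1})^{-1}(yxy)$. The subgroup
$$\langle x,\ z,\ yxy^{-1},\ yzy^{-1},\ y^2\rangle$$
has index at most two in the perfect group $G$. So it equals $G$, and $\zeta$ is central.

Put $x'=yxy^{-1}$ and $H=\langle x,x'\rangle$. Since $e=xx'y^2$ commutes with $x$, we have $y^2xy^{-2}=(x')^{-1}xx'$. Thus $yHy^{-1}=H$, and so also $H=\langle x,y^{-1}xy\rangle$.

The subgroup $K=\langle H,f\rangle$ is normalized by $x$ and $y$. The element $z$ commutes with $x$ and $f$. The identity $zy=fy^{-1}z^{-1}$ gives
$$zx'z^{-1}=f\,(y^{-1}xy)\,f^{-1}.$$
Therefore $zKz^{-1}=K$. So $K$ is normal and contains $x$, and $K=G$ by Lemma 2. Finally, $\eta=y^p=e^{-r}$ commutes with $x$, $y$ and $f$, hence with $K$. ∎

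The next proof takes determinants of lantern relations, as in Vafa's theorem [Va].

**Proof of Theorem A(d).** Let $\rho:G\to\mathrm{GL}_m(k)$ be a representation, with $k$ algebraically closed and $m<\min(a,r)$. A perfect group has no nontrivial unipotent representation, so we may assume that $\rho$ is irreducible.

By Lemma 3, $\rho(\zeta)$ and $\rho(\eta)$ are scalars. They have determinant one, so their $m$-th powers are trivial. Thus the orders of $\rho(x),\rho(z),\rho(u),\rho(y),\rho(e)$ divide $am,bm,nm,pm,rm$ respectively.

Suppose first that $\operatorname{char}k\ne a$. Since $\rho(x)^a$ is scalar, $\rho(x)$ is diagonalizable, and the ratios of its eigenvalues are $a$-th roots of unity. We have
$$x=e\,z\,u^{-1},$$
and each factor on the right commutes with $x$. Let $V$ be an eigenspace of $\rho(x)$, with eigenvalue $\lambda$. Taking determinants on $V$ shows that the order of $\lambda^{\dim V}$ divides $mrbn$, which is prime to $a$. Since $\dim V<a$, the order of $\lambda$ is also prime to $a$. So all the eigenvalues coincide, and $\rho(x)$ is scalar.

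If $\operatorname{char}k=a$, then $\operatorname{char}k\ne r$. Apply the same argument to $e=xyxy$, whose factors commute with $e$. Since $r$ is prime to $map$, it shows that $\rho(e)$ is scalar.

In either case, Lemma 2 shows that $\rho(G)$ consists of scalars. Hence $\rho$ is trivial. The statement about subgroups follows by considering permutation representations. ∎

## 5. A negatively curved quotient of $G$

### The local model

Let $\mathbb B\subset\mathbb C^2$ be the unit ball, with coordinates $v_1,v_2$ and the complex hyperbolic metric of curvature in $[-4,-1]$. Fix $k\in\{1,2\}$, and put $H_i=\{v_i=0\}$ for $i\le k$. Let $\widehat{\mathbb B}$ be the metric completion of the universal cover of $\mathbb B\setminus\bigcup_{i\le k}H_i$.

On $\widehat{\mathbb B}$, the argument $\theta_i$ of $v_i$ is a real-valued function away from the preimage $\widehat H_i$ of $H_i$. Translations of $\theta_i$ are isometries, which we call *rotations about $\widehat H_i$*. The fixed set of a nontrivial rotation is $\widehat H_i$.

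The $H_i$ are mutually orthogonal and totally geodesic. We use the following special case of a theorem of Allcock ([Al1]; see also [Al3, Theorem 1.3]):

> $\widehat{\mathbb B}$ is a CAT($-1$) space.

Given $\omega_i>0$ for $i\le k$, let $R\cong\mathbb Z^k$ be the group generated by the rotations $\theta_i\mapsto\theta_i+\omega_i$. Give $\mathbb B_\omega=\widehat{\mathbb B}/R$ the quotient metric. This is the ball with cone angle $\omega_i$ along $H_i$.

**Lemma 4.** *If every $\omega_i\ge6\pi$, then $\mathbb B_\omega$ is CAT($-1$).*

*Proof.* **Step 1.** *Along a geodesic segment $\gamma$ of $\widehat{\mathbb B}$ that misses $\widehat H_i$, the function $\theta_i$ changes by less than $2\pi$.*

Take $i=1$. We first show that $v_1\circ\gamma$ is the first coordinate of a geodesic of $\mathbb B$. This is clear unless $k=2$ and $\gamma$ meets $\widehat H_2$.

In that case $\gamma\cap\widehat H_2$ is connected, because a fixed set of isometries is convex. So $\gamma$ projects to a broken geodesic with at most two breaks, all on $H_2$. A break point can be moved within $\widehat H_2$. By the first variation formula, the incoming and outgoing unit velocities there have the same component tangent to $H_2$. They therefore differ by a rotation about $H_2$. Rotating the remainder of the path removes the break and does not change $v_1$.

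A geodesic segment of $\mathbb B$ is a line segment or a proper circular arc in a complex affine line. On such a line, $v_1$ is an affine function. So $v_1\circ\gamma$ is constant, or traverses a segment or a proper circular arc in $\mathbb C^*$. Along such a path the argument changes by less than $2\pi$.

**Step 2.** *For $P,P'\in\widehat{\mathbb B}$, the infimum of $d(P,gP')$ over $g\in R$ is attained.*

If the geodesic from $P$ to $gP'$ meets $\widehat H_i$, we can rotate the part after a meeting point about $\widehat H_i$. This replaces the $i$-th coordinate of $g$ by zero without changing the length of the path. If the geodesic misses $\widehat H_i$, Step 1 bounds the $i$-th coordinate of $g$ in terms of $P$ and $P'$. So the infimum can be taken over a finite set.

It follows that $\mathbb B_\omega$ is a geodesic metric space. Also, every finite sequence of points of $\mathbb B_\omega$ lifts to $\widehat{\mathbb B}$ with the same consecutive distances.

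**Step 3.** Take a geodesic triangle in $\mathbb B_\omega$ with two marked points on it. Go once around the triangle, lifting the vertices and marked points in succession as in Step 2. Join consecutive lifts by geodesics. This gives a path from a point $P$ to a translate $gP$, where $g\in R$.

The path consists of three arcs. The length of each arc equals the distance between the projections of its endpoints, so each arc is a geodesic.

If the path meets $\widehat H_i$, rotate the part after a meeting point to make the $i$-th coordinate of $g$ zero. This changes neither lengths nor projections, so the three arcs remain geodesics. If the path misses $\widehat H_i$, then by Step 1 the function $\theta_i$ changes along it by less than $6\pi\le\omega_i$. In that case the $i$-th coordinate of $g$ is already zero.

We obtain a closed geodesic triangle in $\widehat{\mathbb B}$ with the same side lengths, and with lifts of the marked points in the same positions. It satisfies the CAT($-1$) inequality. Projection does not increase distances, so the original marked points satisfy the inequality too. ∎

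### The orbifold

The moduli space $\overline M_{0,5}$ is the blow-up of $\mathbb P^1\times\mathbb P^1$ at $(0,0)$, $(1,1)$ and $(\infty,\infty)$. Give it isotropy of order $5$ along each of its ten boundary curves. It is then a compact complex hyperbolic orbifold, on which $S_5$ acts by isometries. This is the example of Hirzebruch [Hi], and the case $\mu=(\frac25,\dots,\frac25)$ of Deligne and Mostow [DM].

Let $W$ be the quotient of $\overline M_{0,5}$ by the exchange of $t_1$ and $t_2$. This involution fixes the strict transform of the diagonal and one further point on each of the three exceptional curves. The surface $W$ is obtained from $S$ by contracting the three curves $F_t$ to ordinary double points. It is the union of $Y$ and the seven boundary curves $Q,L_t,E_t$.

Thus $W$ is a quotient of $\mathbb B$ by a cocompact lattice. The map $\mathbb B\to W$ is unramified over $Y$, and its ramification orders along the boundary are
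$$\nu(Q)=10,\qquad\nu(L_t)=\nu(E_t)=5 .$$
At a point of $\mathbb B$ over the boundary, there are unitary coordinates in which one of the following holds.

1. The point lies over a smooth point of $W$. The preimage of the boundary is locally $\bigcup_{i\le k}H_i$. The stabilizer is generated by the rotations through $2\pi/\nu_i$ about the $H_i$.
2. The point lies over a double point of $W$. The preimage of the boundary is locally $H_1$. The stabilizer is generated by $(v_1,v_2)\mapsto(e^{\pi i/5}v_1,-v_2)$.

Assign new weights to the boundary curves:

| curve | $Q$ | $E_0$ | $L_0$ | $L_1$ | $L_\infty$ | $E_1$ | $E_\infty$ |
|---|---|---|---|---|---|---|---|
| $w$ | $p$ | $r$ | $a$ | $b$ | $n$ | $15$ | $15$ |

Every weight satisfies $w\ge3\nu$.

Replace each chart above by a small ball in $\mathbb B_\omega$, where $\omega_i=2\pi w_i/\nu_i\ge6\pi$. In case 1, let the local group be generated by the maps $\theta_i\mapsto\theta_i+2\pi/\nu_i$. In case 2, let it be generated by $(\theta_1,v_2)\mapsto(\theta_1+\pi/5,-v_2)$. These groups are finite, and the quotients are the same open subsets of $W$ as before.

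In the holomorphic coordinates $v_i^{\nu_i/w_i}$, these are the standard charts of the complex orbifold $\mathcal O$ on $W$ with isotropy orders $w$ along the boundary curves. The metric on each chart is obtained by completing, along the boundary, the Riemannian metric pulled back from $Y$. So changes of charts are local isometries. By Lemma 4, the charts have curvature at most $-1$.

We now apply Gromov's developability theorem, in the form of [BH, Chapter III.$\mathcal G$, Theorem 2.15]. It says that a connected, Hausdorff, complete groupoid of local isometries of curvature at most $-1$ is equivalent to a group acting on a complete CAT($-1$) space. These hypotheses hold for the groupoid of changes of charts of the compact orbifold $\mathcal O$.

Hence $\mathcal O=\Omega/\Gamma$, where $\Omega$ is a complex surface with a complete CAT($-1$) metric. The group $\Gamma=\pi_1^{\rm orb}(\mathcal O)$ acts properly and cocompactly by holomorphic isometries.

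**Proof of Theorem A(b).** Since $\Omega$ is CAT($-1$), it is contractible and $\Gamma$ is word-hyperbolic. The stabilizers are finite, so
$$H^4(\Gamma;\mathbb Q)\cong H^4(W;\mathbb Q)\cong\mathbb Q .$$
In particular, $\Gamma$ is infinite and not virtually cyclic.

Let $\Omega^\circ\subset\Omega$ be the preimage of $Y$. It is a connected Galois cover of $Y$ with group $\Gamma$. This gives an exact sequence
$$1\to\pi_1(\Omega^\circ)\to\Pi\to\Gamma\to1 .$$
If $m$ is a meridian of a boundary curve $Z$, then $m^{w(Z)}$ lies in $\pi_1(\Omega^\circ)$. It is a meridian of a curve over $Z$. Each of the three relators
$$y^p\cdot e^r,\qquad x^a\cdot u^{-n},\qquad z^b\cdot(y^{-1}u^{-1}y)^n$$
is a product of two such elements. So $\Pi\to\Gamma$ factors through $G$. ∎

**Proof of Theorem A(c).** Since $\Omega$ is a contractible manifold, duality gives
$$H_1(\Omega^\circ)\cong H^2_c(\Omega\setminus\Omega^\circ).$$
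This group is free abelian on the meridians of the irreducible components of $\Omega\setminus\Omega^\circ$.

For a boundary curve $Z$ of $W$, let $\ell_Z:\pi_1(\Omega^\circ)\to\mathbb Z$ be the sum of the coefficients of the components over $Z$. It is invariant under conjugation by $\Pi$. The homomorphism
$$(\ell_{L_0}+\ell_{L_1}-\ell_{L_\infty},\ \ \ell_Q-\ell_{E_0}):\ \pi_1(\Omega^\circ)\to\mathbb Z^2$$
kills the three relators, and hence their normal closure in $\Pi$. So it descends to $\ker(G\to\Gamma)$. It sends $\zeta$ to $(1,0)$ and $\eta$ to $(0,1)$. By Lemma 3, $\langle\zeta,\eta\rangle$ is a central subgroup isomorphic to $\mathbb Z^2$. ∎

**End of the proof of Theorem A.** Let $a>15$ be any prime, and put $n=a+1$ and $b=a+2$. Then $M=n^2+1$ and $M'=M+2a$. Since $M$ is odd and $M\equiv2\pmod a$, we have $\gcd(M,2M')=1$.

By Dirichlet's theorem, there is a prime $r>a$ with $2M'r\equiv1\pmod M$. Put $p=(2M'r-1)/M$. Then $p\ge2r>30$, and (1) holds.

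To distinguish the groups, let $\mathcal P(G)$ be the set of primes $\ell$ such that $G/Z(G)$ is normally generated by an element of order $\ell$. This set is an isomorphism invariant. It contains $a$, by Lemmas 2 and 3.

It is also finite. Indeed, $G/Z(G)$ surjects onto the infinite hyperbolic group $\Gamma/Z(\Gamma)$, and a normal generator of order $\ell$ maps to an element of order $\ell$. A hyperbolic group has only finitely many conjugacy classes of torsion elements. As $a$ ranges over infinitely many primes, we therefore obtain infinitely many isomorphism classes. ∎

## 6. Proof of Theorem B

### The surfaces

The discriminant of the cubic $t^3-c_1t^2+c_2t-1$ is
$$\delta=c_1^2c_2^2-4c_1^3-4c_2^3+18c_1c_2-27 .$$
The projective closure $C_0$ of $\{\delta=0\}$ is the tricuspidal quartic. The line at infinity $L$ is its bitangent. We apply Section 2 to $C=C_0+L$.

In this section, $Y=\mathbb C^2\setminus\{\delta=0\}$ and $\Pi=\pi_1(Y)$. The affine curve $\{\delta=0\}$ is irreducible and homeomorphic to $\mathbb C^*$. So $\chi(Y)=1$, and the winding number of $\delta$ identifies $H_1(Y)$ with $\mathbb Z$.

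The dual graph of $D$ has a single cycle, $C_0 - E - L - E' - C_0$. Here $E$ and $E'$ are the $(-1)$-curves over the two tangencies. Near the node $C_0\cap E$, use coordinates $(s,\tau)$ with
$$c_1=\frac1{s\tau},\qquad c_2=\frac1{s^2\tau},\qquad E=\{s=0\}.$$
Then $\delta=s^{-6}\tau^{-4}\bigl(1-4\tau+O(s^3)\bigr)$, and the node is $(s,\tau)=(0,\frac14)$.

For $p\in\{5,7\}$, let $X_p$ be obtained by cutting at $C_0\cap E$ with weights $(p,1)$. The new meridian has class $p-6=\pm1$ in $H_1(Y)$. By Lemma 1, $X_p$ is a homology plane of log general type.

### The groups

The roots of the cubic identify $Y$ with the space of unordered triples of distinct points $t_1,t_2,t_3\in\mathbb C^*$ with product $1$. The orbifold quotient of $Y$ by the cube roots of unity is $\mathcal M=M_{0,5}/S_3$, the moduli space of configurations $(0,\infty,\{t_1,t_2,t_3\})$.

The group $\widehat\Pi=\pi_1^{\rm orb}(\mathcal M)$ consists of the mapping classes of the five-punctured sphere that fix $0$ and $\infty$. The subgroup $\Pi$ is the kernel of the homomorphism $\epsilon:\widehat\Pi\to\mathbb Z/3$ given by the winding number of $t_1t_2t_3$.

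Under the rescaling $v=st$, the cubic equation becomes
$$\tau v^3-v^2+v-\tau s^3=0 .$$
Near the node, one root equals $s^3$ times a unit. The other two roots are close to $2$ and collide along $C_0$. So the local meridians of $C_0$ and $E$ are $\sigma$ and $T^3$, where:

* $\sigma$ is the half twist exchanging $t_2$ and $t_3$;
* $T$ is the Dehn twist, in the same direction, about a curve enclosing $0$ and $t_1$.

These mapping classes are supported in disjoint discs that miss $\infty$. We obtain
$$\pi_1(X_p)=\Pi/\langle\!\langle\sigma^pT^3\rangle\!\rangle .$$

Since $\epsilon(T)=1$, we have $\widehat\Pi=\Pi\langle T\rangle$. Hence an element of $\Pi$ that commutes with $T$ has the same normal closure in $\Pi$ and in $\widehat\Pi$. This applies to $\sigma^p$, to $T^3$ and to their product.

### The lattices

Give the points $t_1,t_2,t_3,0,\infty$ the weights
$$\mu=\tfrac1{30}(9,9,9,11,22)\quad(p=5),\qquad\mu=\tfrac1{42}(15,15,15,13,26)\quad(p=7).$$
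These satisfy Mostow's condition $\Sigma$INT. They are the entries $(p,k)=(5,3)$ and $(7,3)$ in the table of [Pa]. No subset of the weights has sum $1$.

The theorems of Deligne and Mostow [DM], [Mo] give a surjection of $\widehat\Pi$ onto a cocompact lattice $\Gamma_\mu\subset\mathrm{PU}(2,1)$, with the following properties.

* $\mathcal M$ is an open suborbifold of $\mathbb B/\Gamma_\mu$. Its complement is the union of the curves on which two points of total weight less than $1$ collide.
* The half twist $\sigma$ maps to a complex reflection through the angle $\pi(1-\mu_{t_2}-\mu_{t_3})=2\pi/p$.
* The twist $T$ maps to a complex reflection through the angle $2\pi(1-\mu_0-\mu_{t_1})=2\pi/3$.

By [DM, 12.7], $\Gamma_\mu$ is arithmetic if and only if the fractional parts of the $j\mu_i$ sum to $1$ or $4$ for every unit $j\not\equiv\pm1$ modulo the common denominator. For $p=5$, the units $j=7,11,13$ give the sums $1,1,4$, and their negatives give $4,4,1$. So this lattice is arithmetic. For $p=7$, the unit $j=5$ gives the sum $3$. So that lattice is not arithmetic.

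The element $\sigma^pT^3$ is trivial in $\Gamma_\mu$. Therefore $\pi_1(X_p)$ surjects onto the image of $\Pi$, which has index at most three in $\Gamma_\mu$. This proves Theorem B(a).

### The case $p=5$

The point $\infty$ cannot collide with any other point, since $22+9>30$. So the only boundary curves of $\mathcal M$ in $\mathbb B/\Gamma_\mu$ are $\{t_i=t_j\}$ and $\{t_i=0\}$.

The kernel of $\widehat\Pi\to\Gamma_\mu$ is the fundamental group of the preimage of $\mathcal M$ in $\mathbb B$. It is generated by meridians, so it is the normal closure of $\sigma^5$ and $T^3$.

Write $G=\pi_1(X_5)$, viewed as a subgroup of $\widehat\Pi/\langle\!\langle\sigma^5T^3\rangle\!\rangle$. Let $N\subset G$ be the normal closure of $h=\sigma^5=T^{-3}$. Then
$$\Lambda:=G/N$$
is a subgroup of index three in $\Gamma_\mu$. It is a perfect cocompact arithmetic lattice.

Forgetting the point $\infty$ gives the Birman exact sequence
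$$1\to F\to\widehat\Pi\to\mathrm{PSL}_2(\mathbb Z)\to1,\qquad F=\pi_1(\mathbb P^1\setminus\{0,t_1,t_2,t_3\},\infty).$$
By van Kampen's theorem, $F$ is generated by loops that avoid the supporting disc of $\sigma$ together with loops that avoid the supporting disc of $T$. Loops of the first kind commute with $\sigma$, and loops of the second kind commute with $T$. Hence $h$ commutes with the image of $F$.

Let $K\subset G$ be the image of $F\cap\Pi$. Since $K$ is normal and commutes with $h$, it commutes with $N$.

The group $F$ contains the twist about a curve enclosing $\infty$ and $t_1$, on which $\epsilon\ne0$. So $\Pi$ surjects onto $\mathrm{PSL}_2(\mathbb Z)$. In the four-punctured sphere, the boundaries of the two supporting discs are isotopic, so $T$ and $\sigma^2$ have the same image. Therefore
$$G/K=\mathrm{PSL}_2(\mathbb Z)/\langle\!\langle\sigma^{11}\rangle\!\rangle=\Delta(2,3,11),$$
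the triangle group. Killing $\sigma^5$ as well gives the trivial group, so $G=NK$.

It follows that $N\cap K$ is central and that
$$G/(N\cap K)\cong\Lambda\times\Delta(2,3,11).$$
Since $X_5$ is acyclic, $H_1(G)=0$, and $H_2(G)=0$ by Hopf's theorem. So $G$ is the universal central extension of this product. That extension is the product of the universal central extensions of the two factors.

Finally, $\pi_1(\Sigma(2,3,11))$ is a central extension of $\Delta(2,3,11)$ with $H_1=H_2=0$, so it is the universal one. This proves Theorem B(b). ∎
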